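# Completeness and sharp uniqueness of the equivariant spectral flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izydorek, Janczewska, Starostka and Waterstraat characterised the $G$-equivariant spectral flow of bounded selfadjoint Fredholm operators by four axioms, for compact Lie groups $G$. They asked whether there is also a characterisation of Lesch's type, based on concatenation. We show that the equivariant spectral flow, together with the component of the initial point among the invertible operators, is a complete homotopy invariant of paths with invertible endpoints. This holds for every group, for bounded operators, for unbounded operators in the Riesz and gap topologies, and for the Fredholm Lagrangian Grassmannian. We deduce that the uniqueness theorem holds in all these settings with one axiom deleted and another weakened. We also answer the question, determining exactly which normalisations of Lesch's type suffice.

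## 1. Introduction

### 1.1 Known results

A path $L=(L_t)_{0\le t\le1}$ of selfadjoint Fredholm operators on a Hilbert space $H$ is *admissible* if $L_0$ and $L_1$ are invertible. We write $L\sim L'$ if $L$ and $L'$ are homotopic through admissible paths; the endpoints may move. Consider the following axioms for a function $\mu$ on admissible paths with values in an abelian group.

- **(Z)** $\mu(L)=0$ if every $L_t$ is invertible.
- **(A)** $\mu(L)=\mu(L|_{H_1})+\mu(L|_{H_2})$ if $H=H_1\oplus H_2$ reduces every $L_t$.
- **(C)** $\mu(L*L')=\mu(L)+\mu(L')$ if $L_1=L'_0$.
- **(H)** $\mu(L)=\mu(L')$ if $L\sim L'$.

Ciriza, Fitzpatrick and Pejsachowicz [CFP] characterised the spectral flow of bounded operators by (Z), (A), (H) and a finite-dimensional normalisation. Lesch [Le] characterised it on a single Hilbert space by (C), (H) and its value on one path, also for unbounded operators. Starostka and Waterstraat [SW] treated non-invertible endpoints.

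The $\mathrm{RO}(G)$-valued spectral flow $\operatorname{sf}_G$ was introduced in [IJW]. To my knowledge, the best uniqueness result for it is the following.

> **Theorem** ([IJSW, Theorem 2.1]). Let $G$ be a compact Lie group. Let $\mu$ be an $\mathrm{RO}(G)$-valued function on the admissible paths of bounded equivariant operators, defined for every real separable $G$-Hilbert space $H$. Suppose that $\mu$ satisfies (Z), (A), (H) and
>
> **(M)** $\mu(L)=[E^-(L_0)]-[E^-(L_1)]$ whenever $\dim H<\infty$,
>
> where $E^-$ is the negative spectral subspace. Then $\mu=\operatorname{sf}_G$.

At the end of Section 2 of [IJSW], the authors ask whether (C), (H) and some normalisation also characterise $\operatorname{sf}_G$. They point out that the connectedness used by Lesch fails equivariantly.

Islam and Ronge [IR] have since remarked that an eigenspace decomposition could give a shorter proof of the theorem above. Axioms for spectral flow with Clifford symmetries or over $C^*$-algebras are studied in [Wa, BCLR, NSW, BCDR]. I am not aware of an answer to the question, or of a proof that (Z) is redundant, even for the trivial group.

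### 1.2 Setting

Let $G$ be **any** topological group, for example a discrete one, and let $\mathbb K\in\{\mathbb R,\mathbb C\}$. A *$G$-Hilbert space* is a separable Hilbert space over $\mathbb K$ with a strongly continuous unitary representation of $G$. Over $\mathbb R$, "unitary" means orthogonal. Subspaces of $G$-Hilbert spaces are always closed and invariant, operators are equivariant, and direct sums are orthogonal. We call $H$ *stable* if $H\cong H\otimes\ell^2$.

Let $\widehat G$ be the set of isomorphism classes of finite-dimensional irreducible $G$-Hilbert spaces; we call its elements *types*. Let $R(G)$ be the free abelian group on $\widehat G$. For compact $G$ and $\mathbb K=\mathbb R$ this is $\mathrm{RO}(G)$. For $\nu\in\widehat G$, let $H_\nu$ be the $\nu$-isotypic component of $H$.

Throughout, $X(H)$ denotes any one of the following four spaces.

- $X_b(H)$: bounded selfadjoint Fredholm operators, with the norm topology.
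- $X_r(H)$: possibly unbounded selfadjoint Fredholm operators, with the Riesz topology. This is induced from the norm by $F(T)=T(1+T^2)^{-1/2}$.
- $X_g(H)$: the same operators with the gap topology.
- $X_\ell(H)$: Lagrangian subspaces of $H\oplus H$ that form a Fredholm pair with $H\oplus0$, with the gap topology. These are the selfadjoint Fredholm relations.

"Fredholm" has its ordinary meaning, so kernels are finite-dimensional even when $G$ is not compact. Let $Y(H)\subset X(H)$ be the set of invertible elements. A *component* is a path component of $X(H)$, and a *chamber* is a path component of $Y(H)$. The chamber of $T$ is written $[T]$.

In all four settings the usual formula defines
$$\operatorname{sf}_G(L)=\sum_\nu\operatorname{sf}_\nu(L)\,\nu\in R(G);$$
see Section 2. For finite-dimensional $V$ put $e_V(t)=(2t-1)1_V$. A *crossing of type $\nu$* is a path $e_V\oplus T'$, where $V\subset H$ is irreducible of type $\nu$ and $T'\in Y(V^\perp)$ is constant. Its spectral flow is $\nu$. Crossings are the equivariant versions of Lesch's normalising path.

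Let $n^\pm_\nu(T)\in\{0,1,\dots,\infty\}$ be the multiplicities of $\nu$ in the positive and negative spectral subspaces of $T$. We call $\nu$ *cyclic* for $T$ under the following condition, and *acyclic* otherwise.

| space | $\nu$ is cyclic if |
|---|---|
| $X_b$, $X_r$ | $n_\nu^+(T)=n_\nu^-(T)=\infty$ |
| $X_g$ | $\dim H_\nu=\infty$ |
| $X_\ell$ | $H_\nu\ne0$ |

This depends only on the component of $T$. For a given component we split $R(G)=R^{\rm cyc}\oplus R^{\rm ac}$ and $\operatorname{sf}_G=\operatorname{sf}^{\rm cyc}+\operatorname{sf}^{\rm ac}$ accordingly.

### 1.3 New results

**Theorem 1 (completeness).** *Let $H$ be a $G$-Hilbert space.*

1. *Two admissible paths in $X(H)$ satisfy $L\sim L'$ if and only if $[L_0]=[L_0']$ and $\operatorname{sf}_G(L)=\operatorname{sf}_G(L')$.*
2. *Let $T\in Y(H)$ and let $X_0$ be its component. The values of $\operatorname{sf}_G$ on loops at $T$ are exactly the elements of $R^{\rm cyc}$. The rule $\kappa[L_1]=\operatorname{sf}^{\rm ac}(L)$, for admissible $L$ starting at $T$, defines a bijection from the chambers of $X_0$ onto the box*
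$$B(T)=\Big\{\sum k_\nu\nu\in R^{\rm ac}:\ -n_\nu^+(T)\le k_\nu\le n_\nu^-(T)\Big\}.$$

Axiom (A) concerns functions defined "for every $H$". To make this precise, let $\mathcal U$ be a Hilbert sum containing uncountably many copies of every isomorphism class of $G$-Hilbert spaces, and let $H$ range over the separable subspaces of $\mathcal U$. Any given $G$-Hilbert space is a subspace of such a $\mathcal U$, so this loses nothing in a uniqueness theorem. As in [IJSW], we do **not** assume that $\mu$ is invariant under unitary equivalence.

A function $m$ of $H$ is *additive* if $m(H_1\oplus H_2)=m(H_1)+m(H_2)$. An abelian group is *reduced* if it has no nonzero divisible subgroup.

**Theorem 2 (direct sums).** *Let $\mathbb A$ be an abelian group. Let $\mu$ be an $\mathbb A$-valued function on the admissible paths in $X(H)$, defined for every $H$. Then $\mu$ satisfies (A) and (H) if and only if*
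$$\mu(L)=\varphi(\operatorname{sf}_G(L))+m(H)$$
*for a homomorphism $\varphi:R(G)\to\mathbb A$ and an additive function $m$. Both are unique.*

*If $\mathbb A$ is reduced, then $m=0$. Otherwise there is an additive $m\ne0$ that vanishes on all finite-dimensional spaces. Thus (A) and (H) imply (Z) exactly when $\mathbb A$ is reduced.*

The free abelian group $R(G)$ is reduced, which gives the following.

**Corollary 3.** *Let $\mu$ be $R(G)$-valued and satisfy (A) and (H). Suppose that for each $\nu\in\widehat G$ there is one irreducible $V$ of type $\nu$ with $\mu(e_V)=\nu$. Then $\mu=\operatorname{sf}_G$.*

This contains the theorems of [IJSW] and [CFP]. Axiom (Z) is deleted, (M) is reduced to one path per type, the group is arbitrary, and unbounded operators and relations are covered. None of the remaining hypotheses can be dropped (Section 7).

The next theorem answers the question in [IJSW]. Since (C) and (H) do not relate different components, we state it for one component.

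**Theorem 4 (concatenation).** *Fix $H$ and a component $X_0$ of $X(H)$.*

1. *An $\mathbb A$-valued function $\mu$ on the admissible paths in $X_0$ satisfies (C) and (H) if and only if*
$$\mu(L)=\psi(\operatorname{sf}^{\rm cyc}(L))+f[L_1]-f[L_0]$$
*for a homomorphism $\psi:R^{\rm cyc}\to\mathbb A$ and an $\mathbb A$-valued function $f$ on the chambers of $X_0$. Here $\psi$ is unique, and $f$ is unique up to a constant.*
2. *Call a set $\mathcal N$ of crossings in $X_0$ sufficient if $\operatorname{sf}_G$ is the only $R(G)$-valued function that satisfies (C) and (H) and sends each member of $\mathcal N$ to its type. Then $\mathcal N$ is sufficient if and only if*
   - *(a) it contains a crossing of every cyclic type, and*
   - *(b) the graph whose vertices are the chambers of $X_0$, with an edge from $[c_0]$ to $[c_1]$ for each $c\in\mathcal N$, is connected.*
3. *The set of all crossings in $X_0$ is sufficient. There is a sufficient set with at most one crossing of each type if and only if $X_0$ has at most two chambers.*

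**Corollary 5.** *Consider $X_\ell(H)$ for any $H$, or $X_g(H)$ for stable $H$. Choose one crossing of each type occurring in $H$. Then $\operatorname{sf}_G$ is the only $R(G)$-valued function on admissible paths that satisfies (C) and (H) and sends each chosen crossing to its type. Moreover, $L\sim L'$ if and only if $\operatorname{sf}_G(L)=\operatorname{sf}_G(L')$.*

For $X_\ell$ this gives an axiomatic characterisation of the equivariant Maslov index of [IJSW] (Section 7).

**Sources of the methods.** Decomposition according to the group action is used in [IJSW, Section 3.3] and [IR]. The local reduction to finite dimensions follows [Ph, Le]. For trivial $G$ and $\mathbb K=\mathbb C$, the results of Section 3 are known [AS, Le, Pr]. We give proofs because we also need the real and quaternionic cases. The divisibility behind Theorem 2 is a phenomenon of Kochen–Specker type found by Harding, Jager and Smith [HJS].

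## 2. Preliminaries

### 2.1 Relations and topologies

A selfadjoint relation is a subspace $T\subset H\oplus H$ with $T^\perp=JT$, where $J(u,v)=(-v,u)$. It is the sum of $0\oplus H_\infty$, for a subspace $H_\infty\subset H$, and the graph of a selfadjoint operator $T_{\rm op}$ in $H_\infty^\perp$. Spectrum, spectral subspaces, kernel, invertibility and the Fredholm property refer to $T_{\rm op}$. We set $f(T)=f(T_{\rm op})\oplus0$.

With $p(x)=(1+x^2)^{-1}$ and $q(x)=xp(x)$, the orthogonal projection onto $T$ is
$$\begin{pmatrix}p(T)&q(T)\\ q(T)&1-p(T)\end{pmatrix}.$$
The gap metric is the norm distance between these projections. A subspace reduces $T$ exactly when its projection commutes with $p(T)$ and $q(T)$. Write $\operatorname{Sym}(H)$ for the real Banach space of bounded selfadjoint operators. We use the following standard facts.

**(F1)** The Riesz topology is finer than the gap topology, and both agree with the norm topology on bounded operators. This follows from $p=1-F^2$, $q=F\sqrt{1-F^2}$ and, for bounded $T$, $T=q(T)p(T)^{-1}$. Finite direct sums, restriction to a fixed reducing subspace, and $(U,T)\mapsto UTU^*$ are continuous in all four settings. Unitary groups carry the norm topology.

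**(F2)** Inversion swaps the two factors of $H\oplus H$, so it is a gap isometry. It therefore identifies $Y_\ell(H)$ with $\operatorname{Sym}(H)$, and $Y_g(H)$ with the set of injective elements of $\operatorname{Sym}(H)$.

**(F3)** By Stone–Weierstrass, $T\mapsto f(T)$ is norm continuous for every real $f\in C_0(\mathbb R)$. Consequently, if real numbers $a<b$ lie outside $\sigma(T_0)$, they lie outside $\sigma(T)$ for $T$ near $T_0$, and $\chi_{[a,b]}(T)$ is continuous there. In particular, the sets
$$N_a=\{T:\ \pm a\notin\sigma(T),\ \chi_{[-a,a]}(T)\text{ has finite rank}\},\qquad a>0,$$
form an open cover of $X(H)$.

**(F4)** If two projections satisfy $\|P-P'\|<1$, the unitary part of $P'P+(1-P')(1-P)$ conjugates $P$ to $P'$. It depends continuously on $(P,P')$ and equals $1$ when $P=P'$. Hence every continuous path of projections has the form $U_tP_0U_t^*$, for a continuous path of unitaries with $U_0=1$.

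**(F5)** The maps $\rho_s(T)=F^{-1}((1-s/2)F(T))$, $0\le s\le1$, deform $X_r$ into $X_b$ and map $X_b$ into itself. They preserve the kernel and the positive and negative spectral subspaces. So $(X_b,Y_b)\subset(X_r,Y_r)$ is a homotopy equivalence of pairs; compare [Le].

Every $T\in X(H)$ is joined to $Y(H)$ by the path $T+sP_{\ker T}$, where $P_K$ denotes the projection onto $K$.

### 2.2 The spectral flow

For $T\in N_a$ let $E_a(T)\in R(G)$ be the class of the range of $\chi_{[0,a]}(T)$. Given a path $L$, choose a partition with $L([t_{i-1},t_i])\subset N_{a_i}$. Following [Ph, IJW], set
$$\operatorname{sf}_G(L)=\sum_i\big(E_{a_i}(L_{t_i})-E_{a_i}(L_{t_{i-1}})\big).$$

By (F3) and (F4), $E_b-E_a$ is locally constant on $N_a\cap N_b$, and $E_a$ is locally constant on $N_a\cap Y$. So the sum is independent of the choices and vanishes on paths in $Y$. It is additive under concatenation and direct sums. It vanishes on any loop in a single $N_a$, and hence, by subdivision, on the boundary of any square in $X$. Thus $\operatorname{sf}_G$ satisfies (Z), (A), (C) and (H).

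Attaching a path in $Y$ to either end of an admissible path changes neither its $\sim$-class nor its spectral flow.

### 2.3 Isotypic components

The space $H_\nu$ is the closed span of the irreducible subspaces of type $\nu$. Every bounded equivariant operator preserves it, so it reduces every $T\in X(H)$. Different isotypic components are orthogonal. Every subspace of $H_\nu$ is a Hilbert sum of copies of $\nu$, and is determined up to isomorphism by its multiplicity. By the definition of the spectral flow,
$$\operatorname{sf}_G(L|_{H_\nu})=\operatorname{sf}_\nu(L)\,\nu.$$

If $\dim H_\nu=\infty$, the essentially positive operators form an open and closed subset of $X_b(H_\nu)$, as do the essentially negative ones. Together with (F5), this shows that cyclicity depends only on the component.

For non-compact $G$ the spaces $H_\nu$ need not span $H$. The next lemma shows that this does not matter. For finite $S\subset\widehat G$ write $H_S=\bigoplus_{\nu\in S}H_\nu$.

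**Lemma 2.1.** *For every compact $Z\subset X(H)$ there is a finite $S\subset\widehat G$ such that every $T\in Z$ is invertible on $H_S^\perp$.*

*Proof.* On $N_a$, the kernel of $T$ lies in the finite-dimensional range of $\chi_{[-a,a]}(T)$. The isomorphism class of this range is locally constant by (F3) and (F4). By compactness, only finitely many types occur in the kernels of the elements of $Z$. Let $S$ be the set of these types. Then $T|_{H_S^\perp}$ is selfadjoint and Fredholm with zero kernel. ∎

**Lemma 2.2.** *If $V,V'\subset H$ are isomorphic finite-dimensional subspaces, there is a path of unitaries with $U_0=1$ and $U_1V=V'$.*

*Proof.* Suppose first that $V$ is irreducible and $V\ne V'$, so that $V\cap V'=0$. For an isomorphism $j:V\to V'$, the maps $v\mapsto(1-t)v+tj(v)$ are injective. The projections onto their ranges form a continuous path, and (F4) applies.

In general, move an irreducible summand of $V$ onto an isomorphic summand of $V'$. Then continue by induction in the orthogonal complement of that summand. ∎

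**Lemma 2.3.** *Every admissible path is homotopic, with fixed endpoints, to a finite concatenation of crossings, reversed crossings and paths in $Y(H)$.*

*Proof.* Choose a partition with $L([t_{i-1},t_i])\subset N_{a_i}$. At each interior point $t_i$ insert the path
$$L_{t_i}+sP_{\ker L_{t_i}},\qquad 0\le s\le\varepsilon,$$
followed by its reverse, where $0<\varepsilon<\min(a_i,a_{i+1})$. The displayed path lies in $N_{a_i}\cap N_{a_{i+1}}$ and ends in $Y$. So it suffices to treat an admissible path in a single $N_a$.

Let $V$ be the range of $\chi_{[-a,a]}(L_0)$. By (F1), (F3) and (F4),
$$L_t=U_t(K_t\oplus T_t)U_t^*,\qquad U_0=1,$$
with continuous paths $K_t\in\operatorname{Sym}(V)$ and $T_t\in Y(V^\perp)$. The operators $K_0$ and $K_1$ are invertible.

The path $L$ is the diagonal of the square $(r,t)\mapsto U_t(K_r\oplus T_t)U_t^*$. It is therefore homotopic, with fixed endpoints, to $r\mapsto K_r\oplus T_0$ followed by the path $t\mapsto U_t(K_1\oplus T_t)U_t^*$, which lies in $Y$.

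Since $\operatorname{Sym}(V)$ is convex, we may replace $K$ by any path with the same endpoints. Go linearly from $K_0$ to $\operatorname{sgn}K_0$ through invertible operators. Then go to $1_V$ by changing the sign on one irreducible summand of the negative eigenspace at a time. Each such step gives a crossing. Finally go from $1_V$ to $K_1$ by the reverse of the same procedure. ∎

**Lemma 2.4.** *If $H$ is stable, then $Y_g(H)$ is contractible.*

*Proof.* We use a contraction of Dixmier–Douady type [DD]; for the non-equivariant statement see [Pr]. By (F2) we must contract the set of injective $B\in\operatorname{Sym}(H)$.

Write $H=H_0\otimes L^2[0,1]$, with $G$ acting on $H_0$. Let $k$ be a compact, positive, injective operator on $L^2[0,1]$, acting on the second factor. With $k_s=(1-s)+sk$, the homotopy $k_sBk_s$ joins $B$ to $kBk$ through injective operators.

Let $u_s$ (for $0<s\le1$) and $v_s$ (for $0\le s<1$) be the isometries of $L^2[0,1]$ onto $L^2[0,s]$ and $L^2[s,1]$ given by increasing affine changes of variable. They are strongly continuous in $s$. Since $k$ is compact, $u_sk$ and $v_sk$ are norm continuous, and they remain so after tensoring with $1_{H_0}$. Put
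$$h_s(B)=s\,(u_sk)B(u_sk)^*+(1-s)(v_sk)(v_sk)^*,$$
omitting a term whose coefficient is zero. This is jointly norm continuous. Each $h_s(B)$ is injective, because the ranges of $u_s$ and $v_s$ are orthogonal complements. Finally, $h_1(B)=kBk$ and $h_0(B)=k^2$. ∎

## 3. One isotypic component

We use Kuiper's theorem [Ku]: the unitary group of an infinite-dimensional separable real, complex or quaternionic Hilbert space is contractible in the norm topology. By Schur's lemma, the equivariant unitary group of $\nu\otimes\ell^2$ is the unitary group of $\ell^2$ over $\operatorname{End}_G(\nu)\in\{\mathbb R,\mathbb C,\mathbb H\}$. So it is contractible.

**Proposition 3.1.** *Let $H=H_\nu$, let $T\in Y(H)$, and let $X_0$ be the component of $T$.*

*(a) If $\nu$ is acyclic, then $X_0$ is simply connected. The rule $[L_1]\mapsto\operatorname{sf}_\nu(L)$, for admissible $L$ starting at $T$, is a bijection from the chambers of $X_0$ onto the integers $k$ with $-n_\nu^+(T)\le k\le n_\nu^-(T)$.*

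*(b) If $\nu$ is cyclic, then $X_0$ has exactly one chamber, and $\operatorname{sf}_\nu:\pi_1(X_0,T)\to\mathbb Z$ is an isomorphism.*

*Proof.* By (F5), the case of $X_r$ follows from that of $X_b$. The case $H=0$ is trivial.

(a) There are two possibilities. Either $H$ is finite-dimensional and $X_0=\operatorname{Sym}(H)$, or $X_0$ consists of all essentially positive, or of all essentially negative, elements of $X_b(H)$. In each case $X_0$ is convex.

For $T'\in X_0$ let $d(T')$ be the multiplicity of $\nu$ in the range of $\chi_{[0,\infty)}(T')$ if this is finite. Otherwise let $d(T')=-n_\nu^-(T')$. Since the operators are bounded, $d(T')\nu-E_a(T')$ is locally constant on $N_a\cap X_0$. Hence
$$\operatorname{sf}_\nu(L)=d(L_1)-d(L_0).$$
So $d$ is constant on chambers. The values of $d-d(T)$ on $X_0\cap Y$ are exactly the integers in the stated interval.

An invertible $T'\in X_0$ is joined linearly in $Y$ to $\operatorname{sgn}T'=\pm(1-2P_V)$. Here the sign depends only on $X_0$, and $V$ has finite multiplicity $|d(T')|$. By Lemma 2.2, invertible elements of $X_0$ with the same value of $d$ lie in the same chamber.

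(b) Let $X^*(H)$ be the set of all elements for which $\nu$ is cyclic, and put $Y^*(H)=X^*(H)\cap Y(H)$.

*Step 1: $Y^*(H)$ is path connected and simply connected.* For $X_\ell$ this follows from (F2), and for $X_g$ from Lemma 2.4.

For $X_b$, the linear homotopy to the sign retracts $Y^*$ onto the operators $1-2P$ with $P$ a projection of infinite rank and corank. The equivariant unitary group $\mathrm U(H)$ acts transitively on these projections, and the orbit map has local sections by (F4). It is therefore a fibre bundle with total space $\mathrm U(H)$ and fibre $\mathrm U(PH)\times\mathrm U((1-P)H)$. Both are contractible, so the exact homotopy sequence gives the claim.

The set $X^*$ is a union of components, and each component meets $Y$. Hence $X_0=X^*$, and $Y^*$ is its only chamber.

*Step 2: any two crossings in $X_0$ are $\sim$-equivalent.* By Lemma 2.2 we may assume that they are $e_V\oplus T'$ and $e_V\oplus T''$ with the same $V$. If $V^\perp=0$, they are equal. Otherwise $T'$ and $T''$ lie in $Y^*(V^\perp)$, which is path connected by Step 1.

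*Step 3.* Close an admissible path $L$ in $X_0$ to a loop by joining its endpoints to $T$ inside $Y^*$. By Step 1 this gives a well-defined class $\langle L\rangle\in\pi_1(X_0,T)$. The class is multiplicative under concatenation, invariant under $\sim$, and trivial for paths in $Y^*$.

Clearly $X_0$ contains a crossing $c$. By Lemma 2.3 and Step 2, $\langle c\rangle$ generates $\pi_1(X_0,T)$. Since $\operatorname{sf}_\nu\langle c\rangle=1$, the homomorphism $\operatorname{sf}_\nu$ is an isomorphism. ∎

## 4. Proof of Theorem 1

(1) The two conditions are clearly necessary. Assume that they hold. After attaching a path in $Y$, we may suppose that $L_0=L'_0$. Apply Lemma 2.1 to the union of the two paths to obtain a finite set $S$.

On $H_S^\perp$ both paths consist of invertible elements. The homotopies $(s,t)\mapsto L_{st}$ and $(s,t)\mapsto L'_{st}$ show that the two restrictions are $\sim$-equivalent to the same constant path.

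Let $\nu\in S$. The restrictions of $L$ and $L'$ to $H_\nu$ have the same initial point and the same spectral flow. In both cases of Proposition 3.1, they end in the same chamber of $X(H_\nu)$. After attaching a path in $Y(H_\nu)$, they have the same endpoints. They are then homotopic with fixed endpoints, by simple connectivity in case (a) and by injectivity of $\operatorname{sf}_\nu$ on $\pi_1$ in case (b).

The direct sum of these finitely many homotopies gives $L\sim L'$.

(2) Let $L$ be admissible and start at $T$. For acyclic $\nu$, Proposition 3.1(a) shows that $\operatorname{sf}_\nu(L)$ depends only on $[L_1]$ and lies between $-n_\nu^+(T)$ and $n_\nu^-(T)$. So $\kappa$ is well defined with values in $B(T)$, and loops have spectral flow in $R^{\rm cyc}$.

Conversely, take the paths provided by Proposition 3.1 on finitely many $H_\nu$, and keep $T$ constant on the complement. This realises each element of $B(T)$ by an admissible path and each element of $R^{\rm cyc}$ by a loop.

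Finally, suppose that $L$ and $L'$ start at $T$ and have the same $\operatorname{sf}^{\rm ac}$. Choose a loop $\lambda$ at $T$ with $\operatorname{sf}_G(\lambda*L)=\operatorname{sf}_G(L')$. By (1), $\lambda*L\sim L'$, so $[L_1]=[L_1']$. Thus $\kappa$ is injective. ∎

## 5. Proof of Theorem 2

Every function of the stated form satisfies (A) and (H). Conversely, let $\mu$ satisfy (A) and (H). We identify an invertible element with the corresponding constant path, and write $\bar L$ for the reverse of $L$.

A separable subspace of $\mathcal U$ lies in the sum of countably many summands. So *every $G$-Hilbert space has a copy in $\mathcal U$ orthogonal to any given separable subspace*. We use this repeatedly.

The function $m(H)=\mu(1_H)$ is additive. Put $\mu'(L)=\mu(L)-m(H)$. Then $\mu'$ satisfies (A) and (H), and $\mu'(1_H)=0$ for all $H$.

### Step 1: $\mu'$ satisfies (Z)

The function $n(K)=\mu'(-1_K)$ is additive. Let $K$ and $K'$ be orthogonal and isomorphic. After identifying them, the invertible operators
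$$\begin{pmatrix}-\cos\theta&\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad 0\le\theta\le\pi,$$
join $(-1_K)\oplus1_{K'}$ to $1_K\oplus(-1_{K'})$. Hence $n(K)=n(K')$. Comparing any two isomorphic spaces with a third copy orthogonal to both, we see that $n$ is an isomorphism invariant.

Now apply the Eilenberg swindle. Let $M$ be a copy of $K\otimes\ell^2$ orthogonal to $K$. Then $K\oplus M\cong M$, so $n(K)=0$.

A path in $Y(H)$ is $\sim$-equivalent to a constant $T$. In $Y_\ell$, we can join $T$ to $1_H$ by (F2). In the other settings we can join $T$ to $\operatorname{sgn}T$ inside $Y$:

- in $Y_b$, linearly;
- in $Y_r$, by (F5) and then linearly;
- in $Y_g$, by inverting the injective operators $(1-s)T^{-1}+s\operatorname{sgn}T$.

By (A), $\mu'(\operatorname{sgn}T)=n(E^-(T))=0$. This proves (Z) for $\mu'$.

### Step 2: $\mu'$ factors through $\operatorname{sf}_G$

Let $V$ and $V'$ be orthogonal, isomorphic and finite-dimensional. The path $e_V\oplus\bar e_{V'}$ has zero spectral flow, so by Theorem 1 it is $\sim$-equivalent to a constant. Hence $\mu'(\bar e_{V'})=-\mu'(e_V)$.

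Using a third copy again, we conclude that $\mu'(e_V)$ depends only on the isomorphism class of $V$, and that $\mu'(\bar e_V)=-\mu'(e_V)$. By (A) there is a homomorphism $\varphi:R(G)\to\mathbb A$ with $\varphi([V])=\mu'(e_V)$.

Let $L$ be admissible in $X(H)$. Write $\operatorname{sf}_G(L)=[V]-[W]$ with $H$, $V$, $W$ mutually orthogonal. The paths
$$L\oplus(-1_V)\oplus1_W\qquad\text{and}\qquad L_0\oplus e_V\oplus\bar e_W$$
have the same initial point and the same spectral flow. By Theorem 1 they are $\sim$-equivalent. So (A), (H) and Step 1 give
$$\mu'(L)=\varphi([V])-\varphi([W])=\varphi(\operatorname{sf}_G(L)).$$
This is the required formula. Constant paths determine $m$, and the paths $e_V$ then determine $\varphi$.

### Step 3: the values of an additive function generate a divisible group

Harding, Jager and Smith [HJS] proved the corresponding divisibility statement for the lattice of closed subspaces of an infinite-dimensional Hilbert space. See Frembs [Fr] for sharp finite-dimensional results. We include a short proof of the version we need.

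**Lemma 5.1.** *Let $N\ge2$. Let $\omega$ be a function from the complex subspaces of $\mathbb C^{2N}$ to an abelian group $D$ that is additive on orthogonal sums. Then $\omega(\mathbb C^{2N})\in ND$.*

*Proof.* Replacing $D$ by $D/ND$, assume that $ND=0$. It suffices to show that $\omega(l)=\omega(l')$ for orthogonal lines $l,l'$, since then $\omega(\mathbb C^{2N})=2N\omega(l)=0$.

Identify $\mathbb C^{2N}$ unitarily with $\mathbb C^N\oplus\mathbb C^N$ so that
$$l=\mathbb C(w,w),\qquad l'=\mathbb C(w,-w),\qquad w=N^{-1/2}(1,\dots,1).$$
For $u\in\mathrm U(N)$ put $\gamma(u)=\omega(\operatorname{graph}u)$. Extend $\gamma$ additively to the group ring $\Lambda=(\mathbb Z/N)[\mathrm U(N)]$. All sums of unitaries below are formal sums in $\Lambda$.

Call $a,b\in\mathrm U(N)$ *disjoint* if $a=a_1\oplus1$ and $b=1\oplus b_2$ for some orthogonal decomposition $\mathbb C^N=F_1\oplus F_2$. Let $\mathcal J$ be the additive span of the elements $u(1-a)(1-b)$ with $u\in\mathrm U(N)$ and $a,b$ disjoint. Disjointness is preserved by conjugation, so $\mathcal J$ is a two-sided ideal.

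The graph of $u(a_1\oplus b_2)$ is the orthogonal sum of the graphs of $ua_1:F_1\to\mathbb C^N$ and $ub_2:F_2\to\mathbb C^N$. Thus $\gamma(u(a_1\oplus b_2))$ is a function of $a_1$ plus a function of $b_2$. It follows that
$$\gamma(u)-\gamma(ua)-\gamma(ub)+\gamma(uab)=0.$$
So $\gamma$ vanishes on $\mathcal J$. From now on we compute in $\Lambda/\mathcal J$.

Let $\zeta=e^{\pi i/(2N)}$. For a unit vector $x$, let $r_x$ be the unitary that multiplies $x$ by $\zeta$ and fixes $x^\perp$. Put $\varepsilon_x=1-r_x$. Then $\varepsilon_x\varepsilon_y=0$ for $x\perp y$. For any orthonormal basis $x_1,\dots,x_N$ we therefore have
$$r_{x_1}\cdots r_{x_N}=1-\sum_i\varepsilon_{x_i}.$$
The left side is the scalar matrix $\zeta\cdot\mathrm{id}$, so $\sum_i\varepsilon_{x_i}$ does not depend on the basis. Compare a basis containing $w$ with the standard basis $\delta_1,\dots,\delta_N$, and multiply on the left and right by $\varepsilon_w$. This gives
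$$\varepsilon_w^3=\sum_{i=1}^N\varepsilon_w\varepsilon_{\delta_i}\varepsilon_w .$$

The transposition $\tau$ of $\delta_1$ and $\delta_i$ fixes $w$, so it is disjoint from $r_w$. Hence $\varepsilon_w\tau=\varepsilon_w=\tau\varepsilon_w$. Since $\varepsilon_{\delta_i}=\tau\varepsilon_{\delta_1}\tau$, the $N$ terms on the right are equal. Therefore $\varepsilon_w^3=0$, and
$$r_w^{2N}=(1-\varepsilon_w)^{2N}=1-2N\varepsilon_w+N(2N-1)\varepsilon_w^2=1\qquad\text{in }\Lambda/\mathcal J.$$
The unitary $r_w^{2N}$ sends $w$ to $-w$ and fixes $w^\perp$. Consequently
$$0=\gamma(1)-\gamma(r_w^{2N})=\omega(l)-\omega(l').\qquad∎$$

Let $D\subset\mathbb A$ be the subgroup generated by the values of $m$, and let $N\ge2$. A stable space $K$ can be identified with $K_0\otimes_{\mathbb R}\mathbb C^{2N}$, a sum of $4N$ copies of a space $K_0\cong K$. Lemma 5.1, applied to $\omega(E)=m(K_0\otimes_{\mathbb R}E)$, gives $m(K)\in ND$.

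For arbitrary $H$, let $M$ be a copy of $H\otimes\ell^2$ orthogonal to $H$. Both $M$ and $H\oplus M$ are stable, so
$$m(H)=m(H\oplus M)-m(M)\in ND.$$
Hence $D=ND$ for all $N$. Thus $D$ is divisible, and $m=0$ if $\mathbb A$ is reduced.

### Step 4: non-reduced coefficients

Let $D\subset\mathbb A$ be a nonzero divisible subgroup. Let $\mathcal V$ be the real vector space of bounded selfadjoint operators on $\mathcal U$ modulo those of finite rank. Fix an infinite-dimensional separable $H_0\subset\mathcal U$.

The class of $P_{H_0}$ has infinite order in $\mathcal V$, and divisible groups are injective. So there is a group homomorphism $\theta:\mathcal V\to D$ with $\theta(P_{H_0})\ne0$. The function $m(H)=\theta(P_H)$ is additive, is nonzero, and vanishes in finite dimensions. The function $\mu(L)=m(H)$ then satisfies (A) and (H) but not (Z). This completes the proof of Theorem 2. ∎

## 6. Proofs of Theorem 4 and Corollary 5

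(1) Functions of the stated form satisfy (C) and (H). Conversely, let $\mu$ satisfy (C) and (H). By (C) it vanishes on constant paths. Using (H), it vanishes on paths in $Y$ and satisfies $\mu(\bar L)=-\mu(L)$.

Fix $T\in X_0\cap Y$. By Theorem 1, the value of $\mu$ on a loop at $T$ depends only on its spectral flow, which ranges over $R^{\rm cyc}$. By (C) this defines a homomorphism $\psi:R^{\rm cyc}\to\mathbb A$.

The function $\mu'=\mu-\psi\circ\operatorname{sf}^{\rm cyc}$ satisfies (C) and (H) and vanishes on loops at $T$. So for an admissible path $L$ from $T$ to $T'$, the value $\mu'(L)$ depends only on $[T']$. Call it $f[T']$. By (C), $\mu'(L)=f[L_1]-f[L_0]$ for every admissible $L$ in $X_0$. Loops determine $\psi$, and the differences of the values of $f$ are then determined.

(2) Apply (1) to $\delta=\mu-\operatorname{sf}_G$. By Theorem 1(2), every admissible path in $X_0$ satisfies
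$$\kappa[L_1]-\kappa[L_0]=\operatorname{sf}^{\rm ac}(L).\tag{$*$}$$
So a crossing $c$ of cyclic type $\nu$ has both ends in the same chamber, and $\delta(c)=\psi(\nu)$. For a crossing of acyclic type, $\delta(c)=f[c_1]-f[c_0]$.

Hence $\delta$ vanishes on $\mathcal N$ exactly when $\psi$ vanishes on the cyclic types represented in $\mathcal N$ and $f$ is constant on each connected component of the graph. The pair $(\psi,f)$ is otherwise arbitrary, and $R(G)\neq0$. So these conditions force $\psi=0$ and $f$ constant exactly when (a) and (b) hold.

(3) The set of all crossings is sufficient by Lemma 2.3, so it satisfies (a) and (b). If there are at most two chambers, select one crossing of each cyclic type and, if needed, one crossing joining the two chambers. The latter has acyclic type. By (2), the selection is sufficient.

Conversely, let $\mathcal N$ be sufficient with at most one crossing of each type. Identify the chambers with $B(T)$. By $(*)$, an edge of acyclic type $\nu$ joins two points that differ by $\nu$.

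Let $x$ and $x+\nu$ lie in $B(T)$, with $\nu\in\widehat G$, and take a shortest path between them in the graph. It uses each type at most once. Since distinct types are linearly independent, it consists of a single edge of type $\nu$. So $B(T)$ contains at most one pair $\{x,x+\nu\}$ for each $\nu$. A box with at least three points contains three consecutive points on a line or a square, and either contradicts this. ∎

*Proof of Corollary 5.* In both cases $Y(H)$ is contractible, by (F2) or Lemma 2.4. So $X(H)$ has one component and one chamber. The cyclic types are exactly those occurring in $H$. Apply Theorems 4(2) and 1(1). ∎

## 7. Sharpness, and the Maslov index

**The hypotheses of Corollary 3 are independent.** If the normalisation is omitted for one type, we can change $\varphi$ on that type. Axiom (A) cannot be omitted, as observed in [IJSW]: take $\operatorname{sf}_G$ in finite dimensions and $0$ otherwise.

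For (H), let $H^f(L)$ be the closed span of the finite-dimensional subspaces that reduce every $L_t$, and put
$$\mu(L)=\operatorname{sf}_G(L|_{H^f(L)}).$$
A projection that reduces $L$ maps such subspaces to such subspaces. Hence $H^f(L\oplus L')=H^f(L)\oplus H^f(L')$, and $\mu$ satisfies (Z), (A) and the normalisation.

Now take $L^2[0,1]$ with the trivial action, and let
$$L_tu=(1+x)u-3t\langle u,1\rangle1.$$
The operator $L_0$ is positive and has no eigenvector, so $\mu(L)=0$. The operator $L_1$ is invertible because $3\log2\ne1$. It is a rank-one perturbation of $L_0$ with $\langle L_11,1\rangle<0$, so it has exactly one negative eigenvalue. Thus $\operatorname{sf}_G(L)\ne0$.

**For bounded operators, finitely many normalisations need not suffice.** Let $G=\mathbb Z/2$ and $H=H_{\rm triv}\oplus H_{\rm sign}$, with both summands infinite-dimensional. Let $T$ have essential spectrum of both signs on $H_{\rm triv}$, be invertible there, and equal $1$ on $H_{\rm sign}$. Its component in $X_b(H)$ consists of strongly indefinite operators, as in Lesch's theorem. By Theorem 1(2), it has infinitely many chambers.

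Given finitely many admissible paths, choose a nonzero $f$ supported on a chamber that contains none of their endpoints. Then $\operatorname{sf}_G(L)+f[L_1]-f[L_0]$ satisfies (C) and (H) and agrees with $\operatorname{sf}_G$ on the given paths, but it is not $\operatorname{sf}_G$. By Corollary 5, two normalisations do suffice for $X_g(H)$ on the same space.

**Theorem 1 fails for homotopies with fixed endpoints.** Let $\mathbb K=\mathbb R$, $G=\mathrm{SO}(3)$ and $H=L^2(S^2)\otimes\mathbb R^2$. The loop
$$1\otimes\begin{pmatrix}\cos2\pi t&\sin2\pi t\\ \sin2\pi t&-\cos2\pi t\end{pmatrix}$$
lies in $Y_b(H)$, so its spectral flow is zero.

There are infinitely many nonzero isotypic components $\nu\otimes\mathbb R^2$, each with $\operatorname{End}_G(\nu)=\mathbb R$. By Lemma 2.1, a null-homotopy in $X_b(H)$ would be invertible on one of them. It would then contract the displayed matrix loop within the real symmetric $2\times2$ matrices of negative determinant. This is impossible, since such matrices have nonzero trace-free part and the loop winds once around $0$ in the plane of trace-free symmetric matrices. So, unlike the classical spectral flow, $\operatorname{sf}_G$ need not be injective on the fundamental group.

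**The equivariant Maslov index.** Let a compact Lie group act orthogonally and symplectically on a real separable symplectic Hilbert space $(E,J)$, and let $W$ be an invariant Lagrangian. The map $(u,v)\mapsto u+Jv$ identifies $X_\ell(W)$ with the space of invariant Lagrangians that form a Fredholm pair with $W$. It identifies $Y_\ell(W)$ with those transversal to $W$.

In [IJSW, Section 4], the equivariant Maslov index $\mu^G_{\rm Mas}(\Gamma,W)$ is defined as the equivariant spectral flow of the operators $J\,d/dx$ with boundary conditions $\Gamma_t$ and $W$. As recalled there, these operators depend gap-continuously on $\Gamma_t$ and have kernel isomorphic to $\Gamma_t\cap W$. So $\mu^G_{\rm Mas}$ satisfies (C) and (H). By [IJSW, Theorem 4.3], it equals $\operatorname{sf}_G$ on graphs of admissible paths of bounded operators, in particular on the crossings $e_V\oplus1$.

Corollary 5 now applies. On paths of invariant Lagrangians with endpoints transversal to $W$, the equivariant Maslov index is characterised by (C), (H) and one normalisation for each type occurring in $W$. It is also a complete invariant of such paths up to homotopy with transversal endpoints.
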